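\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill{\rule{5pt}{5pt}}\medskip}
\newcommand{\bma}{\begin{pmatrix}}
\newcommand{\ema}{\end{pmatrix}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\Nb}{\overline N}
\newcommand{\up}{{(up)}}
\newcommand{\dn}{{(dn)}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\pagestyle{empty}
\setcounter{page}{0}

\begin{center}
{\LARGE\bf A short proof of the inverse scattering\\[2mm]
formulae for the vector NLS equation\\[2mm]
on the half-line}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vfill

\begin{abstract}
We give a short proof of the theorem of Caudrelier and Zhang on inverse scattering for the vector nonlinear Schr\"odinger equation on the half-line, with Robin or mixed Neumann/Dirichlet boundary conditions. The field is not extended to the line. We reflect one column of the Jost solution at the boundary and divide it by a scalar. This produces a matrix of determinant one in the lower half-plane, and its inverse adjoint supplies the upper half-plane, residues included. Cauchy's formula then gives the reconstruction formulae, and one residue gives the relation between the norming constants of a soliton and of its mirror image. No exponential decay is needed, and eigenvalues on the imaginary axis are covered.
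\end{abstract}
PACS numbers: 02.30.Ik, 02.30.Zz.\\
AMS classification (2020): 35Q55, 37K15.

\vfill
\newpage
\pagestyle{plain}

\section{Introduction}

The vector nonlinear Schr\"odinger equation (VNLS) on the line has been solvable by inverse scattering since the work of Manakov \cite{Man}. Caudrelier and Zhang \cite{CZ} carried the method over to the half-line for two families of boundary conditions. Their main result, Proposition 3.2 of \cite{CZ}, says that the reconstruction formulae keep the form they have on the line, that the scattering matrix acquires a mirror symmetry, and that the norming constants of mirror eigenvalues are tied by a matrix identity.

Their proof follows the mirror image technique of \cite{Fokas,BH}. The field is extended to the line by a potential that depends on the spectral parameter, and the scattering theory of the line is rerun for it. This has to be done in both half-planes. In one of them it involves the inverse of an $n\times n$ matrix $a(k)$, which degenerates at the eigenvalues and, for the Robin condition, can also have a pole. The identity for the norming constants is obtained by evaluating the off-diagonal scattering coefficients at complex points, under an assumption of exponential decay.

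The later vector papers \cite{CZ2,ZZ} are concerned with pure soliton solutions. For the scalar equation there are other routes. One can extend the field by a B\"acklund transformation \cite{BT,DP,BB}, or start from the unified transform and deform its contour \cite{FIS,IS,LL}. Closest to the present paper is the work of C.~Zhang \cite{Z}, who avoids any extension in the scalar case by using Sklyanin's double-row monodromy matrix \cite{Skl}.

Our aim is to prove the full vector theorem directly. The simplification is that only one of the $n+1$ mirror columns has to be analysed, and that its denominator is a scalar. It completes the analytic part of the Jost solution to a matrix $m$ of determinant one, which is a regular matrix times a unipotent triangular one both on the real axis and at each pole. Taking the inverse adjoint of $m$ then yields the other $n$ columns, with their analyticity, asymptotics, jump and residues. This dispenses with the extended potential, scattering theory on the line, the analysis of $a^{-1}(k)$ and exponential decay.

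Several ingredients are borrowed. The boundary identity behind Proposition \ref{boundary} is due to \cite{Skl} in the scalar case and to \cite{CZ} in the vector case. Formula \eqref{defS} is a double-row monodromy matrix as in \cite{Skl,Z}. Passing between half-planes by the adjoint problem is classical on the line, see \cite{Yang,CZ2}. The two cases at the pole of the Robin boundary matrix appear for the scalar equation in \cite{IS}. Our last step condenses the chain of four relations of \cite{CZ} into one residue.

Section \ref{Jost} recalls the textbook facts on the Jost solution, which are all that we quote. Section \ref{half} contains the statement and its proof. Section \ref{example} tests the result on a soliton bound to the boundary, and section \ref{concl} concludes.

We consider a field $R(x,t)\in\CC^n$ that solves
\begin{equation}\label{VNLS}
iR_t+R_{xx}-2\lambda RR^\dagger R=0\,,\qquad x,t\ge0\,,\qquad\lambda=\pm1\,,
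\end{equation}
with either the Robin condition
\begin{equation}\label{Robin}
R_x(0,t)+2\alpha R(0,t)=0\,,\qquad\alpha\in\RR\setminus\{0\}\,,
\end{equation}
or the mixed Neumann/Dirichlet condition
\begin{equation}\label{mixed}
BR(0,t)=R(0,t)\,,\qquad BR_x(0,t)=-R_x(0,t)\,.
\end{equation}
Here $B$ is a constant hermitian matrix with $B^2=I_n$. Its eigenvalues $1$ and $-1$ mark the Neumann and Dirichlet components, and $B=I_n$ covers $\alpha=0$. We assume that $R,R_t,R_x,R_{xx}$ are continuous and that, on each bounded time interval, $|R|+|R_x|+|R_{xx}|$ is dominated by an integrable function of $x$.

\section{The Jost solution}\label{Jost}

\subsection{Lax pair}

All matrices of size $n+1$ are split into blocks of sizes $n$ and $1$. The superscripts $(up)$ and $(dn)$ denote the first $n$ rows and the last row. Put $\phi=kx+2k^2t$ and
\[
\Sigma_3=\bma I_n&0\\0&-1\ema,\quad
Q=\bma0&R\\\lambda R^\dagger&0\ema,\quad
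G=\bma-i\lambda RR^\dagger&2kR+iR_x\\\lambda(2kR^\dagger-iR_x^\dagger)&i\lambda R^\dagger R\ema.
\]
Since $R$ solves \eqref{VNLS}, the system
\begin{equation}\label{Lax}
Y_x=(-ik\Sigma_3+Q)Y\,,\qquad Y_t=(-2ik^2\Sigma_3+G)Y\,,\qquad Y(0,0,k)=I_{n+1}
\end{equation}
is compatible. Its solution $Y(x,t,k)$ is invertible and entire in $k$.

With $W=\mathrm{diag}(-\lambda I_n,1)=W^{-1}$, define the inverse adjoint of a matrix function of $k$ by
\[
\widehat X(k)=W\,X^\dagger(k^*)^{-1}\,W\,.
\]
This operation preserves products and exchanges the two half-planes. For a column $c(k)$,
\begin{equation}\label{tri}
T(c)=\bma I_n&c(k)\\0&1\ema\qquad\text{gives}\qquad
\widehat{T(c)}=\bma I_n&0\\\lambda c^\dagger(k^*)&1\ema.
\end{equation}
We shall use freely that two functions which are meromorphic in a half-plane, continuous up to $\RR$ and equal on $\RR$ are equal everywhere (Schwarz reflection).

\subsection{Analytic properties}

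The Jost solution $M_+=(\Nb,N)$, where $N$ is the last column, is defined for real $k$ by
\[
M_+(x,t,k)=I_{n+1}-\int_x^\infty e^{-ik(x-y)\Sigma_3}Q(y,t)M_+(y,t,k)e^{ik(x-y)\Sigma_3}\,dy\,.
\]
Its standard properties, see \cite[chapter 4]{APT}, involve no boundary condition.
\begin{enumerate}[(J1)]
\item For real $k$, $M_+e^{-i\phi\Sigma_3}$ solves both differential equations in \eqref{Lax}, $\det M_+=1$ and $\widehat M_+=M_+$.
\item $\Nb$ and $N$ extend analytically to $\im k<0$ and $\im k>0$ respectively, and are continuous up to $\RR$. They tend to the corresponding columns of $I_{n+1}$ as $x\to\infty$.
\item As $k\to\infty$ in these closed half-planes, they differ from those columns by $O(1/k)$, and $N^\up=R/(2ik)+O(1/k^2)$.
\end{enumerate}
Here (J2) comes from the Neumann series and (J3) from two integrations by parts. Property (J1) comes from $\mathrm{tr}\,Q=0$, $WQW=-Q^\dagger$ and the decay of $G$ in $x$.

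Write $s(k)=(\bar u(k),u(k))=M_+(0,0,k)$, which depends on the initial datum only. (A bar is part of a symbol. Complex conjugation is denoted by $*$.) By (J1) and continuation,
\begin{equation}\label{transport}
\Nb=e^{i\phi}\,Y\bar u\,,\qquad N=e^{-i\phi}\,Yu
\end{equation}
in the respective half-planes. Letting $x\to\infty$ shows that $\bar u(k)$ has rank $n$ and that $u(k)\neq0$.

\section{Vector NLS on the half-line}\label{half}

\subsection{The boundary matrix}

Set $B(k)=\frac{k-i\alpha}{k+i\alpha}I_n$ in case \eqref{Robin}, $B(k)=B$ in case \eqref{mixed}, and
\[
\cB(k)=\bma B(k)&0\\0&-1\ema.
\]
Then $B^\dagger(k^*)=B(-k)=B(k)^{-1}$, so $\cB(-k)=\cB(k)^{-1}$ and $\widehat\cB=\cB$.

\begin{proposition}\label{boundary}
For all $t\ge0$, we have $Y(0,t,k)\,\cB(k)=\cB(k)\,Y(0,t,-k)$.
\end{proposition}
\prf At $x=0$, either boundary condition gives
\[
B(k)RR^\dagger=RR^\dagger B(k)\,,\qquad B(k)(2kR-iR_x)=2kR+iR_x\,.
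\]
These relations and the adjoint of the second are the nontrivial blocks of $G(k)\cB(k)=\cB(k)G(-k)$. Hence both sides of the claimed identity solve the $t$-equation in \eqref{Lax}. They agree at $t=0$.
\finprf

\subsection{Scattering data}

Reflect the two blocks of $s$ by setting
\begin{equation}\label{pv}
p(k)=\cB(k)\,\bar u(-k)\,B(-k)\,,\qquad v(k)=-\cB(k)\,u(-k)\,,
\end{equation}
for $\im k\ge0$ and $\im k\le0$ respectively. For real $k$, define
\begin{equation}\label{defS}
S(k)=\bma a&\bar b\\b&\bar a\ema=s^{-1}\,(p,v)=s(k)^{-1}\,\cB(k)\,s(-k)\,\cB(-k)\,.
\end{equation}
This is the scattering matrix of \cite{CZ}. Indeed, the potential used there is $-\cB(k)Q(-x,t)\cB(-k)$ on $x<0$. By substitution, its Jost solution normalised at $-\infty$ is $\cB(k)M_+(-x,t,-k)\cB(-k)$ on $x\le0$, which equals $(p,v)$ at $x=t=0$.\footnote{We have adjusted two signs so that the relations in Proposition 3.2 of \cite{CZ} hold as printed. The minus sign of the extended potential is absent from its definition in \cite{CZ}, but is required by the symmetry stated just after it. Also, with this $B(k)$ those relations belong to \eqref{Robin}, while \cite{CZ} writes the condition with $-2\alpha$. The family of boundary conditions is the same.}

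The symmetries can be read off \eqref{defS}. We have $\det S=1$, and $\widehat S=S$ because each factor has this property. Inverting the product gives
\begin{equation}\label{symS}
WS^\dagger(k)W=S(k)^{-1}=\cB(k)S(-k)\cB(-k)\,,\qquad k\in\RR\,,
\end{equation}
whose blocks are
\begin{align}
a^\dagger(k^*)&=B(k)a(-k)B(-k)\,,&\bar a^*(k^*)&=\bar a(-k)\,,\label{sym1}\\
\bar b^\dagger(k^*)&=\lambda b(-k)B(-k)\,,&\lambda b^\dagger(k^*)&=B(k)\bar b(-k)\,.\label{sym2}
\end{align}
These persist wherever the entries can be continued. Since $s^{-1}=Ws^\dagger W$, the diagonal blocks always continue, to $\im k\ge0$ and $\im k\le0$ respectively:
\begin{align}
a(k)&=-\lambda\,\bar u^\dagger(k^*)\,Wp(k)\,,\nonumber\\
\bar a(k)&=\lambda\,u^\up(k^*)^\dagger B(k)\,u^\up(-k)+u^\dn(k^*)^*\,u^\dn(-k)\,.\label{abar}
\end{align}
Singularities can occur only in the Robin case with $\alpha>0$. They are a simple pole of $p$ and $a$ at $i\alpha$, and a simple pole of $v$ and $\bar a$ at $-i\alpha$. (The scalar factors $B(k)$ and $B(-k)$ cancel in $p^\up$.) Cramer's rule for the last entry of $S^{-1}$ in \eqref{symS} gives
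\begin{equation}\label{Delta}
\Delta(k)\equiv\det a(k)=\bar a^*(k^*)=\bar a(-k)\,.
\end{equation}

As in \cite{CZ}, we make the usual assumption that $\Delta$ has finitely many zeros $k_1,\dots,k_J$ in $\im k\ge0$, all simple and none real. On $\RR$, put $\rho=ba^{-1}$ and $\bar\rho=\bar b/\bar a$. The lower left block of $WS^\dagger WS=I_{n+1}$ says that $\rho=\lambda\bar\rho^\dagger$. The norming constants are the row vectors $C_j$ such that
\begin{equation}\label{defC}
\Res_{k=k_j}\,p(k)a^{-1}(k)=u(k_j)\,C_j\,.
\end{equation}
Their existence is part of the result below. If $R$ decays so fast that $\bar u$ and $b$ continue past $k_j$, then $pa^{-1}=\bar u+u\rho$ shows that $C_j=\Res_{k_j}ba^{-1}$, as in \cite{CZ}. Finally, $A^t=\Delta\,a^{-1}$ denotes the transposed cofactor matrix of $a$.

\subsection{Reconstruction from one reflected column}

We now state the theorem of \cite{CZ}. The arguments $x,t$ are omitted, and $\phi_j=\phi(k_j)$.

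\begin{proposition}\label{main}
Under the above assumptions, the scattering data satisfy \eqref{sym1} and \eqref{sym2}, and \eqref{defC} defines unique vectors $C_j$. For all $x,t\ge0$,
\begin{align}
\Nb(k)&=\bma I_n\\0\ema+\sum_{j=1}^J\frac{e^{2i\phi_j}N(k_j)C_j}{k-k_j}
+\frac1{2i\pi}\int_\RR\frac{e^{2i\phi(\omega)}N(\omega)\rho(\omega)}{\omega-(k-i0)}\,d\omega\,,\label{rec1}\\
N(k)&=\bma0\\1\ema+\lambda\sum_{j=1}^J\frac{e^{-2i\phi_j^*}\Nb(k_j^*)C_j^\dagger}{k-k_j^*}
-\frac1{2i\pi}\int_\RR\frac{e^{-2i\phi(\omega)}\Nb(\omega)\bar\rho(\omega)}{\omega-(k+i0)}\,d\omega\,,\label{rec2}
\end{align}
for $\im k\le0$ and $\im k\ge0$ respectively, and
\begin{equation}\label{rec3}
R=2i\lambda\sum_{j=1}^Je^{-2i\phi_j^*}\,\Nb^\up(k_j^*)C_j^\dagger
+\frac1\pi\int_\RR e^{-2i\phi(\omega)}\,\Nb^\up(\omega)\bar\rho(\omega)\,d\omega\,.
\end{equation}
For each $j$, the point $-k_j^*$ is also a zero of $\Delta$, and its norming constant $C_j'$ satisfies
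\begin{equation}\label{norming}
\lambda\,C_j'^{\,\dagger}C_j=B(-k_j)\,\frac{A(k_j)^t}{\Delta'(k_j)^2}\,.
\end{equation}
In particular, if no zero is imaginary, then $J$ is even and the sums run over $J/2$ pairs $(k_j,C_j)$, $(-k_j^*,C_j')$. An imaginary zero is counted once, with $C_j'=C_j$.
\end{proposition}

\prf The symmetries were proved above, and the pairing of the zeros follows from \eqref{Delta}.

\medskip\noindent{\it 1. The lower half-plane.} For $\im k\le0$, put
\[
\chi=e^{-i\phi}\,Yv\,,\qquad m=\big(\Nb,\ \chi/\bar a\big)\,.
\]
On the real axis $v=\bar u\bar b+u\bar a$, so \eqref{transport} gives
\begin{equation}\label{real}
m=M_+\,T\big(e^{-2i\phi}\bar\rho\big)\,,\qquad k\in\RR\,.
\end{equation}
Hence $\det m=1$ throughout the half-plane.

In the Robin case with $\alpha>0$, the point $k=-i\alpha$ is neither a pole of $m$ nor a zero of $\bar a$. To see this, note that $k^*=-k=i\alpha$ there, and use \eqref{abar}. If $u^\up(i\alpha)\ne0$, then $\bar a$ has a pole, so $v/\bar a$ is regular. Otherwise $v$ is regular and $\bar a(-i\alpha)=|u^\dn(i\alpha)|^2\neq0$.

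So $m$ can be singular only at the simple zeros $k_j^*$ of $\bar a$. There $\det(\bar u,v)=\bar a$ vanishes while $\bar u$ has rank $n$. We can therefore define a row vector $C_j$ by
\begin{equation}\label{dep}
v(k_j^*)=\lambda\,\bar a'(k_j^*)\,\bar u(k_j^*)\,C_j^\dagger\,.
\end{equation}
Step 3 will show that it satisfies \eqref{defC}. By \eqref{transport}, the residue of $\chi/\bar a$ at $k_j^*$ is $\lambda e^{-2i\phi_j^*}\Nb(k_j^*)C_j^\dagger$. Equivalently,
\begin{equation}\label{pole}
m=H_j\,T\Big(\frac{\lambda e^{-2i\phi_j^*}C_j^\dagger}{k-k_j^*}\Big)\,,\qquad H_j\text{ analytic at }k_j^*\,,\quad\det H_j=1\,.
\end{equation}

\medskip\noindent{\it 2. Large $k$.} By Proposition \ref{boundary} and (J3),
\[
\chi(0,t,k)=-\cB(k)N(0,t,-k)=\bma0\\1\ema+O(1/k)\,.
\]
At fixed $t$, the $x$-equation in \eqref{Lax} reads
\begin{align*}
\chi^\up(x)&=e^{-2ikx}\chi^\up(0)+\int_0^xe^{-2ik(x-y)}R\,\chi^\dn\,dy\,,\\
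\chi^\dn(x)&=\chi^\dn(0)+\lambda\int_0^xR^\dagger\chi^\up\,dy\,.
\end{align*}
The exponentials have modulus at most one. By Gronwall's inequality, $\chi$ and hence $\partial_x\chi^\dn$ are bounded for large $k$. One integration by parts gives $\chi^\up=O(1/k)$, locally uniformly in $x$, and then $\chi^\dn=1+O(1/k)$. As $\bar a=1+O(1/k)$ by \eqref{abar}, we obtain $m=I_{n+1}+O(1/k)$.

\medskip\noindent{\it 3. The upper half-plane.} Since $\det m=1$, the matrix $\widehat m$ is analytic in $\im k>0$ away from the $k_j$, continuous up to $\RR$, and equal to $I_{n+1}+O(1/k)$. Applying \eqref{tri} to \eqref{real} and \eqref{pole} gives
\[
\widehat m=M_+\bma I_n&0\\e^{2i\phi}\rho&1\ema\ \text{ on }\RR\,,\qquad
\widehat m=\widehat H_j\bma I_n&0\\[1mm]\dfrac{e^{2i\phi_j}C_j}{k-k_j}&1\ema\ \text{ near }k_j\,.
\]
By the first identity, $\widehat m=(\mu,N)$, where $\mu=\Nb+e^{2i\phi}N\rho$ on $\RR$. By the second, the last column of $\widehat H_j$ is $N$, and $\mu$ has at most a simple pole at $k_j$, with residue $e^{2i\phi_j}N(k_j)C_j$. At $x=t=0$ we have $\mu=\bar u+u\rho=pa^{-1}$ on $\RR$, hence everywhere. This proves \eqref{defC}, which determines $C_j$ because $u(k_j)\ne0$.

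\medskip\noindent{\it 4. Cauchy's formula.} Consider the function equal to $\widehat m$ above the real axis and to $m$ below. Subtract $I_{n+1}$ and the principal parts at the poles. The result is analytic off $\RR$ and $O(1/k)$, so it is the Cauchy integral of its jump
\[
\widehat m-m=\big(e^{2i\phi}N\rho\,,\ -e^{-2i\phi}\Nb\bar\rho\big)\,.
\]
The first $n$ columns give \eqref{rec1} and the last gives \eqref{rec2}.

The function $\bar\rho$ is integrable. Indeed $\bar u^\up\to I_n$ and, by (J3) and the boundary condition,
\[
\bar u^\up\bar\rho=\frac{v^\up}{\bar a}-u^\up=\frac{(B(k)-I_n)R(0,0)}{2ik}+O(1/k^2)=O(1/k^2)\,.
\]
Multiply the upper block of \eqref{rec2} by $2ik$ and let $k\to\infty$ along the positive imaginary axis, where $|k/(\omega-k)|\le1$. Dominated convergence and (J3) give \eqref{rec3}.

\medskip\noindent{\it 5. The norming constants.} By step 1 and \eqref{Delta}, $k_j$ is not a pole of $\cB(-k)$. Take the residue at $k_j$ of $\cB(-k)p(k)a^{-1}(k)=\bar u(-k)B(-k)a^{-1}(k)$, using \eqref{defC} and \eqref{pv}:
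\[
-v(-k_j)\,C_j=\bar u(-k_j)\,B(-k_j)\,\frac{A(k_j)^t}{\Delta'(k_j)}\,.
\]
Equation \eqref{dep} for the zero $-k_j^*$ reads $-v(-k_j)=\lambda\Delta'(k_j)\,\bar u(-k_j)\,C_j'^{\,\dagger}$, because $\bar a'(-k_j)=-\Delta'(k_j)$. Cancelling the rank $n$ matrix $\bar u(-k_j)$ leaves \eqref{norming}.
\finprf

Although it is not part of the statement in \cite{CZ}, the same matrices show that these formulae determine $R$. Regard \eqref{rec1} and \eqref{rec2} as a linear system for a matrix $(\Nb,N)\in I_{n+1}+L^2(\RR)$ and for the values $\Nb(k_j^*)$, $N(k_j)$. Given any solution, let $F(k)$ be the matrix formed by the two right-hand sides for non-real $k$. By the Plemelj formulae, $F$ has the same triangular factors as $m$ and $\widehat m$, on $\RR$ and at the poles. Hence $Fm^{-1}-I_{n+1}$ and $F\widehat m^{-1}-I_{n+1}$ belong to the Hardy spaces $H^2$ of opposite half-planes and have equal boundary values. Both therefore vanish, and the solution is unique.

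\section{One soliton bound to the boundary}\label{example}

A well-known solution, see for instance \cite{IS}, checks the signs and shows why the extra generality is useful. Take $n=1$, $\lambda=-1$ and
\[
R=\frac{2\eta\,e^{4i\eta^2t}}{\cosh(2\eta x+\delta)}\,,\qquad\eta>0\,,\quad\delta\in\RR\setminus\{0\}\,.
\]
It satisfies \eqref{Robin} with $\alpha=\eta\tanh\delta$. With $\sigma=\sqrt{\eta^2-\alpha^2}$, one finds
\[
\bar u=\frac1{k-i\eta}\bma k-i\alpha\\-i\sigma\ema,\qquad
u=\frac1{k+i\eta}\bma-i\sigma\\k+i\alpha\ema,\qquad
a=\frac{k-i\eta}{k+i\eta}\,\frac{k+i\alpha}{k-i\alpha}\,,
\]
and $b=0$. The zero $k_1=i\eta$ is its own mirror image, and \eqref{defC} gives $C_1=-2i\eta\sigma/(\eta+\alpha)$. Both sides of \eqref{norming} equal $-4\eta^2(\eta-\alpha)/(\eta+\alpha)$.

For $\alpha>0$ we have $J=1$, so the even count of zeros in \cite{CZ} must be understood to exclude imaginary ones. For $\alpha<0$ there is a second zero $k_2=-i\alpha$, with $C_2=0$, in agreement with $B(-k_2)=0$. In both cases $C_1\ne0$ although $b=0$. Thus a soliton does not decay fast enough for $C_1$ to be a residue of $ba^{-1}$, whereas \eqref{defC} applies.

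\section{Conclusions}\label{concl}

Beyond the standard properties of one Jost solution, the theorem of \cite{CZ} rests on the boundary identity, one Gronwall estimate for a single column, and Cauchy's formula. The rest is linear algebra, mostly at the point $x=t=0$. The argument is the same for every $n$, for both signs of $\lambda$ and for both families of boundary conditions, apart from one removable singularity in the Robin case.

Like the original proposition, ours starts from a solution of the boundary value problem and recovers it from its initial scattering data. The converse question, whether prescribed data with these symmetries produce a field obeying the boundary condition, is separate and is not treated here. It is addressed for the mixed condition in \cite{CZ}, for vector solitons in \cite{ZZ}, and for the scalar Robin problem in \cite{IS}.

\end{document}
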